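\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\gr}{{\rm gr}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\hgt}{{\rm ht}\,}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fd}{\mathfrak d}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[The Abhyankar Jung theorem for associated graded rings]{The Abhyankar Jung theorem for associated graded rings of valuations in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a local ring of the integral closure of a normal local domain $R$ in a finite field extension, and let $\nu^*$ be a valuation dominating $S$. Cutkosky showed that, in algebraic function fields of characteristic zero, $\gr_{\nu^*}(S)$ becomes a free $\gr_{\nu^*}(R)$-module of rank $ef$ after a suitable blow up along the valuation. We prove this for tame extensions of rank one valuations of algebraic function fields of any characteristic and dimension, without assuming resolution of singularities. In arbitrary rank, we show that for a tame extension every sufficiently large regular local ring has this property, and that for any defectless extension it suffices to make finitely many functions monomial. This answers Cutkosky's question on defectless extensions for excellent local domains of dimension three, and for those of residue characteristic zero.
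\end{abstract}

\maketitle

\section{Introduction}

Let $(K,\nu)\subset (K^*,\nu^*)$ be a finite extension of valued fields, with ramification index $e=[\Gamma_{\nu^*}:\Gamma_\nu]$ and residue degree $f$. Given a normal local ring $R$ of $K$ dominated by $\nu$, we write $S$ for the local ring at the center of $\nu^*$ of the integral closure of $R$ in $K^*$. Teissier's associated graded ring \cite{T} is
$$
\gr_\nu(R)=\bigoplus_{\gamma\in\Gamma_\nu}\mathcal P_\gamma(R)/\mathcal P^+_\gamma(R),
$$
where $\mathcal P_\gamma(R)$ and $\mathcal P_\gamma^+(R)$ are the ideals of elements of value $\ge\gamma$ and $>\gamma$. Further notation is collected in Section \ref{SecNot}. We are interested in the following property.

\begin{Definition}\label{DefAJ}
The extension $R\rightarrow S$ has the \emph{Abhyankar Jung property} if
\begin{enumerate}
\item[1)] $S$ is flat over $R$, and $\gr_{\nu^*}(S)$ is a free $\gr_\nu(R)$-module with a homogeneous basis of $ef$ elements;
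\item[2)] $[S/m_S:R/m_R]=f$, and
$$
\bigoplus_{\gamma\in\Gamma_\nu}\gr_{\nu^*}(S)_\gamma=\gr_\nu(R)\otimes_{R/m_R}S/m_S .
$$
\end{enumerate}
\end{Definition}

The ring in 2) is a ring of invariants. Suppose that $R$ contains an algebraically closed field $k$ which is the residue field of $\nu$, and that $e\ne0$ in $k$. Let a character $\chi\in{\rm Hom}(\Gamma_{\nu^*}/\Gamma_\nu,k^\times)\cong\Gamma_{\nu^*}/\Gamma_\nu$ act in degree $\gamma$ as multiplication by $\chi(\gamma)$. Then 2) says that $\gr_{\nu^*}(S)^{\Gamma_{\nu^*}/\Gamma_\nu}=\gr_\nu(R)$.

Cutkosky \cite[Theorem 1.6]{C1} proved that the assertions on graded rings in 1) and 2) hold for a suitable regular $R$, obtained by blowing up along $\nu$, when $K$ is an algebraic function field over an algebraically closed field $k$ of characteristic zero and $\nu$ has rank one and residue field $k$. In \cite[Theorem 1.5]{C3} he extended the freeness to all valuations of algebraic function fields of characteristic zero. Both proofs depend on local monomialization of morphisms. For defectless extensions in dimension two, see \cite{GHK}, \cite{GK} and \cite{C4}.

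It is asked in \cite{C1} whether freeness holds for all defectless extensions if resolution of singularities is granted. Question 1.4 of \cite{C3} asks, for a defectless extension and an excellent $R$, whether $\gr_{\nu^*}(S)$ becomes finite over $\gr_\nu(R)$ when $R$ is replaced by some normal birational extension. We answer the first question affirmatively, assuming embedded resolution. Our main result, Theorem \ref{ThmMain}, answers the second for tame extensions of rank one valuations of algebraic function fields, with no hypothesis on resolution.

The extension $\nu^*/\nu$ is \emph{tame} if it is defectless, the residue field extension is separable, and $e$ is invertible in the residue field. This is automatic when the residue characteristic is zero or larger than $[K^*:K]$. For tame extensions no monomialization is needed, and the conclusion is stable under all further blow ups that are regular.

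\begin{Theorem}\label{ThmTame}
Suppose that $\nu^*/\nu$ is tame, of any rank. Then there is a finite set $F\subset V_\nu$ such that $R\rightarrow S$ has the Abhyankar Jung property for every regular, or merely Noetherian factorial, local ring $R$ of $K$ which contains $F$ and is dominated by $\nu$.
\end{Theorem}

Together with Hironaka's theorem \cite{H}, this contains the two theorems of Cutkosky quoted above. It does not extend to wild defectless extensions.

\begin{Example}\label{ExWild}
Let $k$ have characteristic $p>0$, $K=k(x,y,t)$ and $K^*=K(t^{1/p})$. Let $\nu$ be the monomial valuation with $\nu(t)=(1,0)$, $\nu(x)=(0,1)$ and $\nu(y)=(0,\tau)$ in $(\ZZ\times\RR)_{\rm lex}$, where $\tau=(1+\sqrt5)/2$. Then $e=p$, so there is no defect. Every finite subset of $V_\nu$ lies in a ring $k[x',y',t']_{(x',y',t')}$, where $t'=t/x^{pN}$ and $x',y'$ are the parameters of an iterated quadratic transform of $k[x,y]_{(x,y)}$, with $\nu(y')=\tau\nu(x')$. This ring lies in the regular local ring
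$$
R=k[x',y',u]_{(x',y',u)},\qquad u=\frac{t'-(y')^p}{(x')^p}.
$$
The element $u^{1/p}\in S$ has value $\nu(y')-\nu(x')\in\Gamma_\nu$. This is positive and smaller than the value of every element of $m_R$, so 2) fails.
\end{Example}

For wild extensions it is enough to make the finite set monomial.

\begin{Theorem}\label{ThmDefectless}
Suppose that $\nu^*/\nu$ is defectless, of any rank. Then there is a finite set $F\subset V_\nu\setminus\{0\}$ with the following property. If $R$ is a regular local ring of $K$ dominated by $\nu$, and the elements of $F$ are units times monomials in one regular system of parameters of $R$, then $R\rightarrow S$ has the Abhyankar Jung property.
\end{Theorem}

Here $R$ may have mixed characteristic, and neither $K^*/K$ nor the residue field extension need be separable.

\begin{Corollary}\label{CorExc}
Suppose that $\nu^*/\nu$ is defectless and that $\nu$ dominates an excellent local ring $R'$ of $K$. If $\dim R'\le3$, or if $R'$ has residue characteristic zero, then $R'$ has a regular birational extension $R$, dominated by $\nu$, such that $R\rightarrow S$ has the Abhyankar Jung property.
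\end{Corollary}

In dimension two, absence of defect is also necessary for finite generation \cite[Theorem 0.1]{C2}. This remains true in all dimensions for rank one valuations, but it is false in rank two.

\begin{Proposition}\label{PropConv}
Suppose that $K^*/K$ is separable, $\nu$ has rank one and $S$ is Noetherian. If $\gr_{\nu^*}(S)$ is a finitely generated $\gr_\nu(R)$-algebra, then $\nu^*/\nu$ is defectless.
\end{Proposition}

\begin{Example}\label{ExDefect}
Let $k$ have characteristic $p>0$, $S=k[x,z,t]_{(x,z,t)}$, $y=z^p-t^{p-1}z$ and $R=k[x,y,t]_{(x,y,t)}$. Choose $s\in xk[[x]]$ transcendental over $k(x)$. For $g\in S\setminus tS$, set $\nu^*(t^ag)=(a,\ord_x\,g(x,s,0))$. Both graded rings are the polynomial ring over $k$ on the initial forms of $t$ and $x$. The extension is Galois of degree $p$, and its automorphisms $z\mapsto z+ct$, $c\in\FF_p$, preserve $\nu^*$. Since $e=f=1$, it has defect.
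\end{Example}

Theorems \ref{ThmTame} and \ref{ThmDefectless}, Corollary \ref{CorExc} and Proposition \ref{PropConv} are proven in Section \ref{SecRam}.

In positive characteristic and dimension greater than three, the existence of the regular local rings in these theorems is the problem of local uniformization. Our main result does without them.

\begin{Theorem}\label{ThmMain}
Let $K$ be an algebraic function field over an arbitrary field $k$, let $K^*$ be a finite extension of $K$, and let $\nu^*$ be a rank one $k$-valuation of $K^*$ which is tame over $\nu=\nu^*|K$. Then every algebraic local ring $R'$ of $K$ dominated by $\nu$ has a normal birational extension $R$, dominated by $\nu$, such that $R\rightarrow S$ has the Abhyankar Jung property.
\end{Theorem}

Theorem \ref{ThmMain} is proven in Section \ref{SecAJ}. By Theorem \ref{ThmTame}, $R$ can be taken regular whenever $\nu$ admits local uniformization on every model. For $K^*=K$, asking that $R$ be regular is the same as asking for local uniformization.

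The main step of the proof is Theorem \ref{ThmPrep}. It produces a normal model on which given functions are, up to units and $n$-th powers, monomials in equations of reduced Cartier divisors without common components. Temkin's inseparable local uniformization \cite{Te} gives Cartier divisors whose multiplicities are powers of $p$. We remove these multiplicities one at a time by a toric modification involving a general function of prescribed value.

We do not obtain an unconditional theorem in all dimensions for wild extensions, or for valuations of higher rank in positive characteristic. At the end of Section \ref{SecAJ} we show that removing the rank hypothesis from Theorem \ref{ThmMain}, even for quadratic extensions, would prove a case of the hypothesis (R4) of \cite{ADF}.

\section{Notation and Preliminaries}\label{SecNot}

\subsection{Local algebra}
A local ring of a field $K$ is a local domain $R$, not necessarily Noetherian, with quotient field $K$. Its maximal ideal is $m_R$, and $\kappa(\fp)$ is its residue field at a prime $\fp$. A birational extension of $R$ is a local ring of $K$ which dominates $R$ and is essentially of finite type over it.

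When $K$ is an algebraic function field over $k$, we call $R$ algebraic if it is essentially of finite type over $k$. If $R\subset R_1$ are algebraic local rings of $K$, $\fq$ is a prime of $R_1$ and $\fp=\fq\cap R$, then
\begin{equation}\label{eqDim}
\hgt\fp=\hgt\fq+{\rm trdeg}_{\kappa(\fp)}\kappa(\fq).
\end{equation}

\begin{Definition}
Let $R$ be a Noetherian normal local ring of $K$. A nonzero element $z\in R$ is \emph{reduced} if $\ord_\fp(z)\le1$ for every height one prime $\fp$ of $R$. Elements $h_1,\ldots,h_s\in K^\times$ are \emph{$n$-prepared} in $R$ if there are $z_1,\ldots,z_r\in R$, with $z_1\cdots z_r$ reduced, such that every $h_i$ lies in the group generated by $R^\times$, $(K^\times)^n$ and $z_1,\ldots,z_r$.
\end{Definition}

If $R$ is factorial, then any $h_1,\ldots,h_s$ are $n$-prepared: take for the $z_j$ their distinct prime factors.

\subsection{Valuation theory}
Our references are \cite{ZS} and \cite{E}. A valuation which dominates a Noetherian local ring of its field has finite rank \cite[Appendix 2]{ZS}. We may therefore assume throughout that $\nu$ has finite rank.

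We extend $\nu^*$ to an algebraic closure of $K^*$. From now on this extension and all its restrictions are written $\nu$, and we write $\gr$ for $\gr_\nu$. A subfield $L$ has valuation ring $V_L$ and value group $\Gamma_L$. For a finite extension $M/L$ of subfields, $f(M/L)$ is the residue degree.

Let $K^h\subset K^i$ be the henselization and the absolute inertia field of $K$. The extension $K^*/K$ is \emph{defectless} if $[K^*K^h:K^h]=ef$. The field $K^i$ is henselian, with value group $\Gamma_K$ and separably closed residue field, and $(K^*)^i=K^*K^i$. A finite extension $L/K$ is \emph{unramified} if $L\subset K^i$. In that case $V_L$ is a localization of an \'etale $V_K$-algebra \cite[Chapter X]{Ra}.

If $R$ is a normal local ring of $K$ dominated by $\nu$ and $L/K$ is finite, let $R_L$ be the localization of the integral closure of $R$ in $L$ at the center of $\nu$. Thus $S=R_{K^*}$, and $(R_L)_M=R_M$ for $L\subset M$.

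We say that a statement holds for all \emph{sufficiently large} $R$ if it holds for all such $R$ which contain some fixed finite subset of $V_K$. Since $V_L$ is a localization of the integral closure of $V_K$ in $L$, any given finite subset of $V_L$ lies in $R_L$ for all sufficiently large $R$.

\subsection{Standard bases and associated graded rings}
Choose $\xi_1=1,\xi_2,\ldots,\xi_e\in K^*$ whose values represent the cosets of $\Gamma_K$ in $\Gamma_{K^*}$. Choose units $\theta_1=1,\theta_2,\ldots,\theta_f$ of $V_{K^*}$ whose residues are a basis of the residue field extension. We call $\{\xi_i\theta_j\}$ a \emph{standard system}. For $a_{ij}\in K$ we have
\begin{equation}\label{eqMin}
\nu\Big(\sum a_{ij}\xi_i\theta_j\Big)=\min_{i,j}\nu(a_{ij}\xi_i\theta_j).
\end{equation}

\begin{Lemma}\label{LemBasis}
Suppose that $[K^*:K]=ef$, and let $R$ be a normal local ring of $K$ dominated by $\nu$.
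\begin{enumerate}
\item[a)] Every $R$-subalgebra $A$ of $K^*$ which is integral over $R$ is local and is dominated by $\nu$. In particular, $S$ is the integral closure of $R$ in $K^*$.
\item[b)] If $S=\bigoplus R\,\xi_i\theta_j$ for a standard system, then $R\rightarrow S$ has the Abhyankar Jung property.
\end{enumerate}
\end{Lemma}

\begin{proof}
The valuation of $K$ has only one extension to $K^*$. So if $c\in A$ has value zero, then so does its norm. The characteristic polynomial of $c$ then lies in $R[Z]$ and has a unit as constant term, whence $c^{-1}\in R[c]$. This proves a).

In b), equation (\ref{eqMin}) shows that the initial forms of the $\xi_i\theta_j$ are a basis of $\gr(S)$ over $\gr(R)$. Those with degree in $\Gamma_K$ are the initial forms of the $\theta_j$. They have degree zero, so they are a basis of $S/m_S$ over $R/m_R$.
\end{proof}

\section{Ramification of associated graded rings}\label{SecRam}

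For excellent rings, the formula for $\gr(R_L)$ below is due to Cutkosky \cite[Proposition 1.7]{C3}. We give a different proof, by flat base change.

\begin{Proposition}\label{PropUnr}
Let $L/K$ be unramified. For all sufficiently large $R$, the ring $T=R_L$ is a localization of an \'etale $R$-algebra, $[T/m_T:R/m_R]=f(L/K)$, and
$$
\gr(T)=\gr(R)\otimes_{R/m_R}T/m_T.
$$
\end{Proposition}

\begin{proof}
Put $V=V_K$. As $V$ has finite rank, an \'etale $V$-algebra has finitely many primes, so each of its local rings is obtained by inverting one element. Hence $V_L$ is itself \'etale over $V$. Being local, it is standard \'etale:
$$
V_L=(V[Z]/(P))[1/Q],
$$
with $P$ monic and $Q^N=AP+BP'$ for some $N$ and some $A,B\in V[Z]$.

Suppose that $R$ contains the coefficients of $P,Q,A,B$. Then $E=(R[Z]/(P))[1/Q]$ is \'etale over $R$, and $E\otimes_RV=V_L$. So $E$ is a normal subring of $V_L$ with quotient field $L$. Its localization at the center of $\nu$ is normal and is a localization of a finite $R$-algebra, so it equals $T$. In passing from $E$ to $T$ we invert only units of $V_L$. Therefore
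\begin{equation}\label{eqTensor}
T\otimes_RV=V_L.
\end{equation}
Reducing (\ref{eqTensor}) modulo $m_V$ gives the residue degree.

Let $J$ be an ideal of $V$. Tensoring the injection $R/(J\cap R)\rightarrow V/J$ with the flat $R$-algebra $T$, we obtain from (\ref{eqTensor}) that $(J\cap R)T=JV_L\cap T$. Since $\Gamma_L=\Gamma_K$, this gives
$$
\mathcal P_\gamma(T)=\mathcal P_\gamma(R)T\quad\mbox{and}\quad\mathcal P^+_\gamma(T)=\mathcal P^+_\gamma(R)T
$$
for all $\gamma$. By flatness, $\gr(T)=\gr(R)\otimes_RT$. Finally, $m_R$ annihilates $\gr(R)$ and $m_RT=m_T$.
\end{proof}

\begin{Lemma}\label{LemDescent}
Let $L/K$ be unramified and put $L^*=LK^*$. For all sufficiently large $R$, if $R_L\rightarrow R_{L^*}$ has the Abhyankar Jung property, then so does $R\rightarrow S$.
\end{Lemma}

\begin{proof}
The extension $L^*/K^*$ is unramified. Take $R$ so large that Proposition \ref{PropUnr} applies to both $R\rightarrow R_L$ and $S\rightarrow R_{L^*}$. Then $R_{L^*}$ is flat over $R$ and faithfully flat over $S$, so $S$ is flat over $R$.

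Let $k_0,k_1,l_0,l_1$ be the residue fields of $R,S,R_L,R_{L^*}$. We have
$$
\gr(R_L)=\gr(R)\otimes_{k_0}l_0,\qquad \gr(R_{L^*})=\gr(S)\otimes_{k_1}l_1.
$$
Also $[l_1:k_0]=f(L^*/K)$ and $[l_1:k_1]=f(L^*/K^*)$, so $[k_1:k_0]=f$. By hypothesis, the natural map
$$
\gr(R)\otimes_{k_0}k_1\rightarrow\bigoplus_{\gamma\in\Gamma_K}\gr(S)_\gamma
$$
becomes an isomorphism after tensoring with $l_1$ over $k_1$. So it is an isomorphism, and 2) holds.

As a graded $\gr(R)$-module, $\gr(R_{L^*})$ is free of rank $e\cdot f(L^*/K)$, and it is a direct sum of $f(L^*/K^*)$ copies of $\gr(S)$. Thus $\gr(S)$ is finitely generated and projective of rank $ef$. The ring $\gr(R)$ is nonnegatively graded with a field in degree zero. By the graded Nakayama lemma, $\gr(S)$ has a homogeneous basis.
\end{proof}

The eigenspace argument in the next proof is classical. Roberts \cite{Ro} used it for abelian extensions of regular local rings.

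\begin{Proposition}\label{PropTame}
Suppose that $K^*/K$ is tame. Then there are $h_1,\ldots,h_e\in K^\times$ such that $R\rightarrow S$ has the Abhyankar Jung property for every sufficiently large Noetherian $R$ in which $h_1,\ldots,h_e$ are $e$-prepared.
\end{Proposition}

\begin{proof}
The extension $K^*K^h/K^h$ has degree $ef$. By Hensel's lemma it contains an unramified extension of degree $f$. Hence $[K^*K^i:K^i]\le e$, and the value groups show that equality holds.

Choose $\eta_1=1,\eta_2,\ldots,\eta_e\in K^*$ whose values represent $\Gamma_{K^*}/\Gamma_K$. Choose $h_1=1,h_2,\ldots,h_e\in K$ with $\nu(h_i)=e\nu(\eta_i)$. By Hensel's lemma, the unit $h_i/\eta_i^e$ is an $e$-th power in $K^*K^i$. So there are $\xi_1=1,\xi_2,\ldots,\xi_e\in K^*K^i$ with $\xi_i^e=h_i$.

Take an unramified $L/K$ which contains the $e$-th roots of unity, and is so large that $L^*=LK^*$ contains the $\xi_i$ and has degree $e$ over $L$. The $\xi_i$ are a standard system for $L^*/L$, and a basis. Hence $L^*/L$ is a Kummer extension, and the lines $L\xi_i$ are the distinct eigenspaces of its Galois group.

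Let $R$ be Noetherian and large enough for Proposition \ref{PropUnr} and Lemma \ref{LemDescent}, and suppose that the $h_i$ are $e$-prepared in $R$ by $z_1,\ldots,z_r$. After multiplying $\xi_2,\ldots,\xi_e$ by elements of $K^\times$, we have
$$
\xi_i^e=u_i\prod_jz_j^{a_{ij}},\qquad u_i\in R^\times,\quad 0\le a_{ij}<e.
$$
The ring $T=R_L$ is Noetherian and normal. The product $z_1\cdots z_r$ is reduced in $T$, because $T$ is a localization of an \'etale $R$-algebra. Thus
\begin{equation}\label{eqOrd}
0\le\ord_\fp(\xi_i^e)<e\quad\mbox{for every height one prime $\fp$ of $T$.}
\end{equation}

Since $e$ is a unit in $T$, the integral closure of $T$ in $L^*$ is the direct sum of its intersections with the eigenspaces. For $c\in L$, the element $c\xi_i$ is integral over $T$ if and only if $c^e\xi_i^e\in T$. By (\ref{eqOrd}), this holds if and only if $c\in T$. So the integral closure is $\bigoplus T\xi_i$. The proposition now follows from Lemmas \ref{LemBasis} and \ref{LemDescent}.
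\end{proof}

Theorem \ref{ThmTame} follows, since in a factorial ring the $h_i$ are always $e$-prepared.

In the wild case there are no eigenspaces to use. We construct a free $R$-algebra with a standard basis, and prove that it is normal by the following case of a theorem of Kato \cite[Theorem 4.1]{K}.

\begin{Lemma}\label{LemKato}
Let $M$ be a group with $\ZZ^d\subset M\subset\frac1e\ZZ^d$, and put $Q=M\cap\QQ^d_{\ge0}$. Let $A$ be a Noetherian local ring of dimension $d$. Suppose that $\mu\mapsto y^\mu$ is a homomorphism of monoids $Q\rightarrow(A,\cdot)$ such that the $y^\mu$ with $\mu\ne0$ generate $m_A$. Then $A$ is normal.
\end{Lemma}

\begin{proof}
Put $|\mu|=e\sum\mu_l$, and let $I_s$ be the ideal generated by the $y^\mu$ with $|\mu|\ge s$. As $Q$ is finitely generated, there is a positive integer $C$ with $I_{Cs}\subset m_A^s\subset I_s$ for all $s$. So the length of $A/I_s$ grows like $s^d$.

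The ring $\bigoplus I_s/I_{s+1}$ is a graded quotient of the monoid algebra $(A/m_A)[Q]$, which is a normal domain of dimension $d$. The growth of the lengths excludes a proper quotient. Thus $\bigoplus I_s/I_{s+1}$ is a Noetherian normal domain. All ideals of $A$ are closed for the filtration, so $A$ is normal by \cite[Chapter V, \S1, no.~4]{B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDefectless}]
Choose a finite extension $L$ of $K$ in $K^h$ with $[LK^*:L]=ef$. Each nonzero element of $V_L$ is an element of $V_K$ times a unit of $V_L$. For sufficiently large regular $R$, this unit lies in $R_L$, and a regular system of parameters of $R$ is one of $R_L$. By Lemma \ref{LemDescent}, it is therefore enough to prove the theorem for $LK^*/L$. So we assume that $[K^*:K]=ef$.

We first define $F$. Let $\{b_\alpha\}=\{\xi_i\theta_j\}$ be a standard system, and write
$$
b_\alpha b_\beta=\sum_\epsilon c_{\alpha\beta\epsilon}b_\epsilon,\qquad c_{\alpha\beta\epsilon}\in K.
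$$
When $c_{\alpha\beta\epsilon}\ne0$, equation (\ref{eqMin}) gives
$$
\delta_{\alpha\beta\epsilon}:=\nu(c_{\alpha\beta\epsilon})+\nu(b_\epsilon)-\nu(b_\alpha)-\nu(b_\beta)\ge0.
$$
Let $\Phi^*$ be the group generated by the values of the $b_\alpha$ and of the nonzero $c_{\alpha\beta\epsilon}$, and put $\Phi=\Phi^*\cap\Gamma_K$. Then $\Phi^*/\Phi\cong\Gamma_{K^*}/\Gamma_K$. The group $\Phi$ is free of finite rank, so there is a homomorphism $\sigma:\Phi\rightarrow K^\times$ with $\nu\sigma={\rm id}$. Let $F$ consist of the elements
$$
\sigma(\gamma),\qquad c_{\alpha\beta\epsilon}/\sigma(\nu(c_{\alpha\beta\epsilon})),\qquad \sigma(e\delta_{\alpha\beta\epsilon}),
$$
where $\gamma$ runs through a basis of $\Phi$ consisting of positive elements, and $c_{\alpha\beta\epsilon}\ne0$.

Let $R$ be as in the theorem, with regular parameters $x_1,\ldots,x_d$. There is a homomorphism $\lambda:\Phi\rightarrow\ZZ^d$ with $\sigma(\gamma)\in R^\times x^{\lambda(\gamma)}$. Extend it to $\lambda:\Phi^*\rightarrow\frac1e\ZZ^d$. Ordering $\QQ^d$ componentwise, we have
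\begin{equation}\label{eqStruct}
c_{\alpha\beta\epsilon}\in R^\times x^{\lambda(\nu(c_{\alpha\beta\epsilon}))}\quad\mbox{and}\quad\lambda(\delta_{\alpha\beta\epsilon})\ge0.
\end{equation}
Put $M=\ZZ^d+\lambda(\Phi^*)$, and put $w(\mu)=\sum\mu_l\nu(x_l)$ for $\mu\in M$. Since $w\lambda={\rm id}$, the map $w$ induces an isomorphism $M/\ZZ^d\cong\Gamma_{K^*}/\Gamma_K$. So the vectors $\lambda_i=\lambda(\nu(\xi_i))$ are a complete set of representatives of $M/\ZZ^d$, and $\lambda_1=0$.

For $\mu\in M$ define
$$
A_\mu=\bigoplus_{i,j}R\,x^{\lceil\mu-\lambda_i\rceil}\xi_i\theta_j,
$$
where the round up is taken in each component. This is the $R$-span of the $x^ub_\alpha$ with $u\in\ZZ^d$ and $u+\lambda(\nu(b_\alpha))\ge\mu$. By (\ref{eqStruct}), $A_\mu A_{\mu'}\subset A_{\mu+\mu'}$. Thus $A=A_0$ is a finite $R$-algebra with quotient field $K^*$, and it has a standard system as a basis. By Lemma \ref{LemBasis}, it is local and dominated by $\nu$, and it only remains to prove that $A$ is normal.

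Each $A_\mu$ contains an element $y_\mu$ of value $w(\mu)$, namely $x^{\mu-\lambda_i}\xi_i$ for the index $i$ with $\mu-\lambda_i\in\ZZ^d$. The product $y_\mu y_{-\mu}\in A$ has value zero, so it is a unit. Hence $y_\mu^{-1}\in A_{-\mu}$. Taking the $y_\mu$ on a basis of $M$ and extending multiplicatively, we obtain a homomorphism $\mu\mapsto y^\mu$ with $y^\mu\in A_\mu$ and $\nu(y^\mu)=w(\mu)$. Since $y^{-\mu}A_\mu\subset A$, we have $A_\mu=y^\mu A$.

Let $Q=M\cap\QQ_{\ge0}^d$, and let $J$ be the ideal generated by the $y^\mu$ with $0\ne\mu\in Q$. These elements have positive value, so $J\subset m_A$. The ideal $J$ contains $x_1,\ldots,x_d$. For $i\ne1$ it also contains the basis element $x^{\lceil-\lambda_i\rceil}\xi_i\theta_j$, which lies in $A_\mu$ for $\mu=\lambda_i+\lceil-\lambda_i\rceil\in Q\setminus\{0\}$. So $A/J$ is spanned over $R/m_R$ by the $\theta_j$. Their images in $A/m_A$ are linearly independent over $R/m_R$. Thus $J=m_A$, and $A$ is normal by Lemma \ref{LemKato}.
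\end{proof}

\begin{proof}[Proof of Corollary \ref{CorExc}]
Let $F$ be as in Theorem \ref{ThmDefectless}. The localization of $R'[F]$ at the center of $\nu$ is excellent, of dimension at most $\dim R'$. Resolve its singularities and localize at the center of $\nu$. Then make the support of the divisor of $\prod_{a\in F}a$ a simple normal crossings divisor, and localize again. In residue characteristic zero both steps are possible by \cite{H}. In dimension at most three the first is possible by \cite[Theorem 1.1]{CP}, and the second by embedded resolution of excellent surfaces \cite{CJS}. Now apply Theorem \ref{ThmDefectless}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropConv}]
Let $E\subset K^*$ be the $K$-span of a standard system $\{b_\alpha\}$. For a real $\delta>0$, call $u\in K^*$ \emph{$\delta$-close} if $\nu(u-u')\ge\nu(u)+\delta$ for some $u'\in E$. By the definition of a standard system, each $u$ is $\delta$-close for some $\delta$ depending on $u$. We will find a uniform $\delta$.

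Choose $s_1,\ldots,s_m\in S$ whose initial forms generate $\gr(S)$ over $\gr(R)$. Fix $\delta$ such that all $s_lb_\alpha$ are $\delta$-close. By (\ref{eqMin}), if $u$ is $\delta$-close then so is $s_lu$. Hence every term $as_1^{i_1}\cdots s_m^{i_m}$ with $a\in K$ is $\delta$-close.

Let $0\ne u\in S$. Since $S$ is Noetherian and $\nu$ has rank one, only finitely many values of elements of $S$ are less than $\nu(u)+\delta$. Subtracting initial forms successively, we can write $u$ as a finite sum of such terms, each of value $\ge\nu(u)$, plus a remainder of value $\ge\nu(u)+\delta$. So $u$ is $\delta$-close.

Every element of $K^*$ has the form $u/a$ with $u\in S$ and $a\in R$, so it too is $\delta$-close. By iteration, $E$ is dense in $K^*$. Hence the extension of completions has degree at most $ef$. For a separable extension in rank one this degree is $[K^*K^h:K^h]$, so there is no defect.
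\end{proof}

\section{An Abhyankar Jung theorem without resolution of singularities}\label{SecAJ}

In this section $K$ is an algebraic function field over a field $k$ and $\nu$ is a $k$-valuation. A \emph{model} is an algebraic local ring of $K$ dominated by $\nu$. An inclusion of models is a birational extension. We deduce Theorem \ref{ThmMain} from the following statement.

\begin{Theorem}\label{ThmPrep}
Suppose that $\nu$ has rank one, $n$ is a positive integer which is nonzero in $k$, and $h_1,\ldots,h_s\in K^\times$. Then every model is contained in a normal model in which $h_1,\ldots,h_s$ are $n$-prepared.
\end{Theorem}

We will use inseparable local uniformization in this form.

\begin{Theorem}[Temkin {\cite[Theorem 1.3.2]{Te}}]\label{ThmTemkin}
For every model $R'$ there are a normal model $R\supset R'$ and a finite purely inseparable extension $L/K$ such that $R_L$ is regular.
\end{Theorem}

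Our main construction needs a dense value group. Discrete valuations are handled by N\'eron's smoothening argument \cite[Chapter 3]{BLR}, which we write out because $k$ may be imperfect.

\begin{Lemma}\label{LemDiscrete}
Suppose that $k$ has characteristic $p>0$ and $\Gamma_K=\ZZ$. Then every model $R'$ is contained in a regular model.
\end{Lemma}

\begin{proof}
We may assume that $R'$ contains an element $t$ of value $1$. Consider data of the following kind:
\begin{itemize}
\item a regular local ring $P$, essentially of finite type over $k[t]$, and a local $k[t]$-homomorphism $\phi:P\rightarrow V_K$ whose image contains $R'$;
\item elements $g_1,\ldots,g_c$ of $I=\ker\phi$, where $c=\hgt I$;
\item derivations $D_1,\ldots,D_c$ of $P$ over $\FF_p[t]$ with $\Delta=\det(D_ig_j)\notin I$.
\end{itemize}
Such data exist. Write $R'=P/I$ with $P$ a localization of a polynomial ring over $k[t]$. Since $t\notin K^p$, the field $K$ is separable over $\FF_p(t)$. So the map $(I/I^2)\otimes K\rightarrow\Omega_{P/\FF_p[t]}\otimes K$ is injective. Its source has dimension $c$ and $\Omega_{P/\FF_p[t]}$ is a free $P$-module, which gives the $g_j$ and the $D_i$.

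Choose data with $\nu(\phi(\Delta))$ minimal, and suppose that the $g_j$ are linearly dependent in $m_P/m_P^2$. An invertible $P$-linear change of the $g_j$ multiplies $\Delta$ by a unit modulo $I$, so we may assume that $g_1\in m_P^2$. The map $\phi$ extends to $P[m_P/t]$. Let $P_1$ be the localization of this ring at the preimage of the maximal ideal of $V_K$. Then $P_1$ is regular, the kernel of $P_1\rightarrow V_K$ has height $c$, and the $tD_i$ are derivations of $P_1$. Together with $g_1/t^2,g_2/t,\ldots,g_c/t$ they have determinant $\Delta/t$. This contradicts minimality.

So the $g_j$ are part of a regular system of parameters. They generate a prime of height $c$, which must be $I$. Thus $\phi(P)\cong P/I$ is a regular model containing $R'$.
\end{proof}

The next lemma removes the multiplicity of one divisor without affecting the others. Its conclusion concerns only height one primes, and the modification we use has fibers of dimension at most one. For this reason the singularities of $R$ in codimension three or more play no role.

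\begin{Lemma}\label{LemKey}
Suppose that $k$ has characteristic $p>0$ and that $\nu$ has rank one and is not discrete. Let $R$ be a normal model of dimension at least three. Suppose that $x\in R$ lies in exactly one height one prime $\fd$, that $m=\ord_\fd(x)$ is prime to $n$, and that $g\in R\setminus\fd$. Then there are a normal model $R_1\supset R$ and $z,z'\in R_1$ such that
\begin{enumerate}
\item[a)] $x=z^m(z')^n$;
\item[b)] $z$ is reduced in $R_1$;
\item[c)] if $\fq$ is a height one prime of $R_1$ containing $g$, then $z\notin\fq$ and $(R_1)_\fq=R_{\fq\cap R}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{Step 1. The choice of exponents.} Embed $\Gamma_K$ in $\RR$ so that $\nu(x)=1$. The values of the nonzero elements of $R$ form a semigroup which generates the dense group $\Gamma_K$. A nonempty closed subsemigroup of a compact group is a subgroup, so these values are dense in $\RR/\ZZ$.

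Choose positive integers $a,b$ with $am-bn=1$. There is $y_0\in R$ whose value lies, modulo $\ZZ$, in the open interval $(b/m,a/n)$. Multiplying $y_0$ by $x$ raises its value by $1$, and replacing $(a,b)$ by $(a+n,b+m)$ translates the interval by $1$. So we may assume that
\begin{equation}\label{eqab}
am-bn=1,\qquad \frac bm<\nu(y_0)<\frac an.
\end{equation}
Fix $N$ such that every element of $m_R^N$ has value greater than $\nu(y_0)$.

\emph{Step 2. The choice of a general function.} We find $y\in y_0+m_R^N$, with $y\notin\fd$, which has the following property.
\begin{itemize}
\item[$(*)$] If $\fp$ is a height two prime of $R$ containing $x$ and $y$, then $g\notin\fp$, and $R_\fp$ has a regular system of parameters $t,y$ with $x=ut^m$ for a unit $u$.
\end{itemize}
As in Poonen's Bertini theorem \cite{P}, we fix the derivative first and then add a $p$-th power.

Let $A=R/\fd$, and denote residues in $A$ by a bar. We have $\dim A\ge2$. The quotient field of $A$ has a nonzero $k$-derivation. Clearing denominators, we obtain a nonzero derivation $\partial$ of $A$. By the Leibniz rule it cannot vanish on the nonzero ideal $m_A^N$. After changing $y_0$ modulo $m_R^N$, we may thus assume that $\partial\bar y_0\ne0$.

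The regular loci of $R$ and $A$ are open, and $R_\fd$ is regular. So there is $0\ne\rho\in A$ such that, for every prime $\fp\supset\fd$ with $\rho\notin\fp/\fd$, the rings $R_\fp$ and $A_\fp$ are regular and $\bar g\,\partial\bar y_0$ is a unit of $A_\fp$. Let $\Sigma$ be the finite set of height one primes of $A$ containing $\rho$. They are pairwise incomparable and none is $m_A$. By prime avoidance, there is $v\in m_R^N$ such that $\bar v$ lies in exactly those members of $\Sigma$ which do not contain $\bar y_0$.

Put $y=y_0+v^p$. Then $\bar y$ lies in no member of $\Sigma$, and $\partial\bar y=\partial\bar y_0\neq0$. In particular $y\notin\fd$. If $\fp$ is as in $(*)$, then $\fp\supset\fd$, and $\fp/\fd$ is a height one prime outside $\Sigma$. So $g\notin\fp$, the ring $R_\fp$ is regular, and $A_\fp$ is a discrete valuation ring. As $\partial\bar y$ is a unit of $A_\fp$, the element $\bar y$ is a uniformizer. Taking for $t$ a generator of $\fd R_\fp$ gives $(*)$.

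\emph{Step 3. The modification.} Put
$$
z=\frac{x^a}{y^n},\qquad z'=\frac{y^m}{x^b}.
$$
Since $\nu(y)=\nu(y_0)$, it follows from (\ref{eqab}) that $z$ and $z'$ have positive value, and that
\begin{equation}\label{eqxy}
x=z^m(z')^n,\qquad y=z^b(z')^a.
\end{equation}
Let $R_1$ be the localization of the normalization of $R[z,z']$ at the center of $\nu$. Then a) holds. Let $\fq$ be a height one prime of $R_1$, and put $\fp=\fq\cap R$.

Suppose that $zz'\notin\fq$. By (\ref{eqxy}), $xy\notin\fp$. So the normal ring $R_\fp$ contains $z$ and $z'$, and $(R_1)_\fq=R_\fp$.

Suppose that $zz'\in\fq$. By (\ref{eqxy}), $\fp$ contains $x$ and $y$, so $\hgt\fp\ge2$. The field $\kappa(\fq)$ is algebraic over the field generated over $\kappa(\fp)$ by the residues of $z$ and $z'$, and one of these residues is zero. By (\ref{eqDim}), $\hgt\fp=2$ and the other residue is transcendental over $\kappa(\fp)$. Hence $(*)$ applies, and $g\notin\fq$. The two cases together prove c).

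For b), suppose that $z\in\fq$. With the notation of $(*)$, we have $z'=u^{-b}\omega^m$ where $\omega=y/t^b$. So $\omega$ is a unit of the discrete valuation ring $(R_1)_\fq$, and its residue is transcendental over $\kappa(\fp)$. Let $B=R_\fp[\omega]$. Since $\fp B=tB$, the ring $B/tB$ is generated over $\kappa(\fp)$ by the class of $\omega$. It therefore injects into $\kappa(\fq)$. Thus $tB$ is prime, and $(R_1)_\fq$ dominates the discrete valuation ring $B_{tB}$. These two valuation rings of $K$ must be equal. Hence $\ord_\fq(t)=1$ and $\ord_\fq(y)=b$, and
$$
\ord_\fq(z)=am-nb=1.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmPrep}]
Let $R'$ be the given model. After inverting some of the $h_i$ and enlarging $R'$, we may assume that all $h_i\in R'$ and that the residue field of $\nu$ is algebraic over $R'/m_{R'}$. By (\ref{eqDim}), all models containing $R'$ then have the same dimension $d$.

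If $R'$ lies in a regular model we are done, since regular local rings are factorial. This is the case when $k$ has characteristic zero \cite{H}, when $d\le2$ \cite{L}, and when $\nu$ is discrete (Lemma \ref{LemDiscrete}). So assume that $k$ has characteristic $p>0$, that $d\ge3$, and that $\nu$ is not discrete.

By Theorem \ref{ThmTemkin}, there are a normal model $R_0\supset R'$ and a finite purely inseparable extension $L/K$ such that $T=(R_0)_L$ is regular. Choose a power $q$ of $p$ with $L^q\subset K$. The ring $T$ is the integral closure of $R_0$ in $L$, and $T^q\subset R_0$. Contraction is a bijection between the height one primes of $T$ and those of $R_0$.

Let $\pi_1,\ldots,\pi_r$ be the pairwise nonassociate prime factors of $h_1\cdots h_s$ in $T$, and put $x_j=\pi_j^q\in R_0$. The only height one prime of $R_0$ containing $x_j$ is $\fd_j=\pi_jT\cap R_0$, and the $\fd_j$ are distinct. The product of $m_j=\ord_{\fd_j}(x_j)$ with the ramification index of $\pi_jT$ over $\fd_j$ is $q$. So $m_j$ is prime to $n$. Each $h_i^q$ is a unit of $R_0$ times a monomial in the $x_j$. Since $q$ is prime to $n$, each $h_i$ lies in the group generated by $R_0^\times$, $(K^\times)^n$ and $x_1,\ldots,x_r$.

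We construct normal models $R_0\subset R_1\subset\cdots\subset R_r$ and elements $z_j\in R_j$, with $x_j\in z_j^{m_j}(K^\times)^n$, such that the following hold in $R_j$.
\begin{enumerate}
\item[i)] No height one prime contains two of $z_1,\ldots,z_j,x_{j+1},\ldots,x_r$.
\item[ii)] The elements $z_1,\ldots,z_j$ are reduced.
\item[iii)] For $l>j$, the element $x_l$ lies in exactly one height one prime, and has order $m_l$ there.
\end{enumerate}
These hold for $j=0$. Given $R_{j-1}$, apply Lemma \ref{LemKey} with
$$
x=x_j,\qquad g=z_1\cdots z_{j-1}x_{j+1}\cdots x_r
$$
to obtain $R_j$ and $z_j=z$. By b) of the lemma, $z_j$ is reduced. By c), a height one prime of $R_j$ containing $g$ does not contain $z_j$, and has the same local ring as a height one prime of $R_{j-1}$. Distinct primes have distinct local rings, and each $x_l$ remains a nonunit. So i), ii) and iii) hold in $R_j$.

In $R_r$ the product $z_1\cdots z_r$ is reduced, by i) and ii). Therefore $h_1,\ldots,h_s$ are $n$-prepared in $R_r$.
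\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Let $h_1,\ldots,h_e$ be as in Proposition \ref{PropTame}. Enlarge $R'$ so that every normal model containing it is sufficiently large for that proposition. By tameness, $e$ is nonzero in $k$. Theorem \ref{ThmPrep} gives a normal model $R\supset R'$ in which the $h_i$ are $e$-prepared. By Proposition \ref{PropTame}, $R\rightarrow S$ has the Abhyankar Jung property.
\end{proof}

We end by explaining the difficulty in higher rank.

\begin{Proposition}\label{PropRank}
Suppose that $k$ has characteristic different from $2$, and that the maximal ideal of $V_K$ is generated by an element $t\neq0$. Let $K^*$ be the tame extension $K(\sqrt t)$. If $R$ is a normal model containing $t$ and $S$ is flat over $R$, then $t$ is reduced in $R$.
\end{Proposition}

\begin{proof}
By Lemma \ref{LemBasis}, $S=R\oplus I\sqrt t$ with $I=\{a\in K\mid a^2t\in R\}$. Since $\nu(t)$ is the least positive value, $R\subset I\subset V_K$. By flatness, $I=aR$ for some $a$. Then $a^{-1}\in R$ has value zero, so $I=R$. Localizing at a height one prime $\fp$ shows that $\ord_\fp(t)\le1$.
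\end{proof}

Let $k$ be algebraically closed of odd characteristic, and let $X$ be a variety over $k(t)$ whose function field $K$ has a $k(t)$-rational place. Composing this place with the $t$-adic valuation gives a valuation as in Proposition \ref{PropRank}. If Theorem \ref{ThmMain} held for it, then $t$ would be a uniformizer of a divisorial valuation of $K$. By Hensel's lemma, $X$ would have a smooth $k((t))$-point. This is a case of the hypothesis (R4) of \cite{ADF}, which follows from local uniformization and for which we know of no unconditional proof in the literature.

\end{document}
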